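\documentclass{amsproc}
\usepackage{times}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\id}{{\rm id}}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\eop}{\hfill\rule{3mm}{3mm}\medskip}

\begin{document}

\title{Equivariant Markov Processes on Principal Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $\pi:P\to M$ be a principal bundle whose group $G$ acts on the right, and let $b$ be a Markov process on $P$ with continuous paths. Suppose $b$ is \emph{equivariant}: multiplying its starting point by an element of $G$ multiplies the whole process, in law, by that element. Then $x_t=\pi(b_t)$ is Markov, and any continuous lift $\tilde x$ of $x$ with the same starting point as $b$ gives a factorisation
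$$b_t=\tilde x_t\,g_t,\qquad g_t\in G.$$
This is a skew product decomposition when $\tilde x$ is an equivariant Markov process determined by $x$, so that $g$ carries all the randomness which cannot be seen from $M$.

It\^o's horizontal lift \cite{Ito} provides such an $\tilde x$ when $x$ is a diffusion and a connection has been chosen. Elworthy, Le Jan and Li \cite[Theorems 2.4 and 2.5]{ELL04} showed that no choice is needed if $b$ has a smooth generator $\B$ whose projection $\A$ is \emph{strongly cohesive}. This means that the symbol of $\A$ has constant rank and that $\A$, drift included, is along the image of its symbol. The hypothesis is kept in their monograph \cite[\S 4.9]{ELL10}. It fails for Grushin's operator $\partial_1^2+x_1^2\partial_2^2$ and for Kolmogorov's operator $\partial_1^2+x_1\partial_2$.

Here we remove this hypothesis, and with it the need for a generator. Theorem \ref{main} says that \emph{every equivariant Markov process with continuous paths has a skew product decomposition in which $g$, given $x$, is a martingale in $G$, and has only one}. The base is any Polish space, and neither $b$ nor $x$ has to be a semi-martingale. The group can be a Lie group or a group of diffeomorphisms. Given $x$, the process $g$ is driven by a centred Gaussian process with independent increments. The martingale condition replaces the normalisation of \cite{ELL04}, which has no meaning without cohesiveness. In the cohesive case the two decompositions differ only in which factor carries the vertical drift.

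Two cases are worked out explicitly, with no condition on rank or drift. For a smooth operator $\B$ we find the generators of both factors (Theorem \ref{operators}). For the flow of a stochastic differential equation we find the decomposition over the motion of one point (Proposition \ref{flows}). Examples in \S\ref{examples} show that the result does not survive the introduction of jumps, and that it fails for smooth intertwined diffusions without the group.

The main step, Theorem \ref{centre}, factors a process with independent increments into a non-random path and a martingale. For Lie groups this step is due to Stroock and Varadhan \cite{SV73}; see Feinsilver \cite{Fe} and Liao \cite{Li14} for jumps. Our proof is a different one, based on symmetrisation, and it also covers diffeomorphism groups. For those, the representations of Baxendale \cite{Ba} and Kunita \cite{Ku} assume stationarity or regularity in time.

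The closest earlier work without a generator is that of Liao \cite{Li09}. For Lie group actions with a global transversal he showed that the angular part, given the radial part, has independent increments, and he applied Feinsilver's representation to it. We use his conditioning argument. For trivial bundles with $G=\R^n$ it goes back to \c Cinlar \cite{Ci}. What is added here is the treatment of diffeomorphism groups, the construction of a canonical Markov lift on an arbitrary bundle, and its identification for degenerate operators. Martin \cite{Ma} decomposes diffusions given by stochastic equations on the diffeomorphism group, viewed as a bundle over the smooth densities.

\section{Construction of the centre}\label{construction}

{\bf A. The groups.} Throughout, $G$ is one of the following:
\begin{enumerate}
\item[(a)] a second countable finite dimensional Lie group;
\item[(b)] the group, with the $C^\infty$ topology, of those diffeomorphisms of a closed manifold $F$ which fix a given set of points and preserve a given set of smooth tensor fields. Either set may be empty.
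\end{enumerate}
In case (b) the Lie algebra $\g$ consists of the smooth vector fields which vanish at the points and annihilate the tensors, and $\Ad(k)$ is push forward by $k$. In both cases $[\,,]$ is the bracket obtained by differentiating $\Ad$.

In case (a) let $J$ be a closed embedding of $G$ in $\R^n$, and put $H_m=\R^n$ for all $m$. In case (b) embed $F$ in $\R^n$, let $H_m$ be the Sobolev space of maps $F\to\R^n$ with norm $\|(1-\Delta)^{m/2}u\|_{L^2}$, and let $J(k)$ be $k$ regarded as such a map. We only use integers $m>\frac12\dim F+2$. In both cases $\g\subset H_m$ and
\begin{equation}\label{dual}
|\langle u,w\rangle_m|\le\|u\|_{m+1}\|w\|_{m-1}.
\end{equation}

Processes are continuous and defined on a compact interval $[l,r]$. Those in $G$ start at $\id$, and filtrations satisfy the usual conditions. A process $g$ in $G$ is a \emph{semi-martingale} if $J(g)$ is one in every $H_m$. Semi-martingales and local martingales in $\g$ are defined in the same way. We use three standard facts; see \cite{HL} for case (a) and \cite[Chapters 3 and 4]{Ku}, \cite{El} for case (b).

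\medskip
(S1) Products and inverses of semi-martingales are semi-martingales. The stochastic logarithm
$$\Lambda(g)=\int(\circ\, dg)\,g^{-1}$$
is a bijection from semi-martingales in $G$ to semi-martingales in $\g$ starting at $0$. In case (b), $g$ is the flow of the Stratonovich equation driven by $\Lambda(g)$.

(S2) The rule $d\Lambda(gh)=d\Lambda(g)+\Ad(g)\circ d\Lambda(h)$ holds. In It\^o form it reads
\begin{equation}\label{product}
d\Lambda(gh)=d\Lambda(g)+\Ad(g)\,d\Lambda(h)+\tfrac12\big[d\Lambda(g),\Ad(g)\,d\Lambda(h)\big].
\end{equation}
The last term is the Lie bracket applied to the covariation. By antisymmetry $[dN,dN]=0$ for every semi-martingale $N$, and so
\begin{equation}\label{inverse}
d\Lambda(g^{-1})=-\Ad(g^{-1})\,d\Lambda(g).
\end{equation}

(S3) Put $\psi(S)=\frac12(J(S)-J(S^{-1}))$. As the mesh of a partition $\{t_i\}$ tends to zero,
$$\sum_{t_{i+1}\le t}\psi(g_{t_{i+1}}g_{t_i}^{-1})\longrightarrow\Lambda(g)_t$$
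in each $H_m$, uniformly in probability. Covariations, and It\^o integrals of continuous integrands, are likewise limits of Riemann sums. The process $g$ is recovered from $\Lambda(g)$ by Euler's scheme, applied in case (b) at a countable dense set of points. These approximations do not involve the filtration or the law.

\medskip
\noindent{\bf Notes. }\\
(1) In case (b), composition, inversion and $\Ad$ are $C^3$ maps between Sobolev spaces if a fixed number of derivatives is given up \cite{EM}, so It\^o's formula applies. The flow fixes a point, or preserves a tensor, exactly when $\Lambda(g)$ vanishes at that point, or annihilates that tensor. This gives (S1) for the subgroups in (b).\\
(2) In case (b) the sums in (S3) are the trapezoidal sums for $\Lambda(g)$. In case (a) we have $\psi(e^A)=A+O(|A|^3)$.

\begin{definition}
A semi-martingale $g$ in $G$ is a \emph{martingale} if $\Lambda(g)$ is a local martingale. If no filtration is named, that of $g$ is meant.
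\end{definition}

A martingale for some filtration is a martingale for its own.

\medskip
{\bf B. Symmetric increments.}

\begin{lemma}\label{second}
For each $m$ there are a constant $C>0$ and an open neighbourhood $U=U^{-1}$ of $\id$ such that $J(UU)$ is bounded in $H_m$ and, for $S,k\in U$,
\begin{equation}\label{difference}
\|J(Sk)+J(S^{-1}k)-2J(k)\|_{m-1}\le C\,\|J(Sk)-J(k)\|_m^2 .
\end{equation}
\end{lemma}

\pf In case (a) apply Taylor's formula to $\epsilon\mapsto J(e^{\epsilon A}k)$, where $S=e^A$.

In case (b) let $U$ consist of the $S$ for which both $S$ and $S^{-1}$ lie in a small $H_m$-ball about $\id$. Right composition with a diffeomorphism in such a ball is uniformly bounded on $H_m$ and on $H_{m-1}$, and $H_{m-1}$ is an algebra \cite{EM}. In particular $J(UU)$ is bounded. Put $v=J(S)-J(\id)$ and $\bar v=J(S^{-1})-J(\id)=-v\circ S^{-1}$. Then
$$J(Sk)-J(k)=v\circ k,\qquad J(Sk)+J(S^{-1}k)-2J(k)=(v-v\circ S^{-1})\circ k.$$
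Let $\phi_\epsilon$, $0\le\epsilon\le1$, be the nearest point projection of $J(\id)+\epsilon\bar v$ to $F$. These diffeomorphisms join $\id$ to $S^{-1}$ inside a small $H_m$-ball, and $\|\partial_\epsilon\phi_\epsilon\|_{m-1}\le C_1\|\bar v\|_{m-1}$. Hence
$$\|v\circ S^{-1}-v\|_{m-1}=\Big\|\int_0^1dv(\partial_\epsilon\phi_\epsilon)\,d\epsilon\Big\|_{m-1}\le C_2\|v\|_m\|\bar v\|_{m-1}\le C_3\|v\circ k\|_m^2,$$
which gives (\ref{difference}).\eop

\begin{lemma}\label{symmetric}
Let $k$ be a continuous process in $G$ adapted to $\{\F_t\}$. Suppose that for all $s<t$ the conditional law of $k_tk_s^{-1}$ given $\F_s$ is invariant under inversion. Then $k$ is a martingale.
\end{lemma}

\pf Fix $m$ and take $U$ and $C$ from Lemma \ref{second}. Put $Y=J(k)-J(\id)$, and let $\tau$ be the first exit time of $k$ from
$$V=\{u\in U:\|J(u)-J(\id)\|_{m+1}<1/(2C)\}.$$
Given a partition $\{t_i\}$, set $S_i=k_{t_{i+1}}k_{t_i}^{-1}$. Let $\chi_i$ be the indicator of the event that $t_i<\tau$ and $S_0,\dots,S_i\in U$. Define
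$$\delta_i=\chi_i\,(Y_{t_{i+1}}-Y_{t_i}),\qquad \hat Y_j=\sum_{i<j}\delta_i,\qquad d_i=\E(\delta_i\mid\F_{t_i}).$$
Each $\hat Y_j$ lies in $J(UU)-J(\id)$, so $\|\hat Y_j\|_m\le L$ for a constant $L$.

By symmetry $d_i$ is unchanged when $S_i$ is replaced by $S_i^{-1}$. Averaging the two expressions and using (\ref{difference}),
\begin{equation}\label{drift}
\|d_i\|_{m-1}\le\tfrac C2\,\E(\|\delta_i\|_m^2\mid\F_{t_i}).
\end{equation}
Moreover $d_i=0$ unless $t_i<\tau$ and $S_0,\dots,S_{i-1}\in U$. In that case $\hat Y_i=Y_{t_i}$, whose $H_{m+1}$ norm is at most $1/(2C)$. So (\ref{dual}) and (\ref{drift}) give
$$2|\langle\hat Y_i,d_i\rangle_m|\le\tfrac12\E(\|\delta_i\|_m^2\mid\F_{t_i}).$$
Expanding the squared norm of the last $\hat Y_j$,
$$L^2\ge\sum_i\E\big(2\langle\hat Y_i,d_i\rangle_m+\|\delta_i\|_m^2\big)\ge\tfrac12\sum_i\E\|\delta_i\|_m^2 .$$
By (\ref{drift}) again, $\sum_i\E\|d_i\|_{m-1}\le CL^2$.

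Now fix a partition $\{s_j\}$ and let $\{t_i\}$ run through refinements of it with mesh tending to zero. By continuity all the $S_i$ eventually lie in $U$. So the value of $\hat Y$ at time $s_j$ converges boundedly to $Y_{s_j\wedge\tau}$, and
$$\sum_j\E\big\|\E(Y_{s_{j+1}\wedge\tau}-Y_{s_j\wedge\tau}\mid\F_{s_j})\big\|_{m-1}\le CL^2 .$$
Thus $Y_{\cdot\wedge\tau}$ is a bounded continuous quasi-martingale in the Hilbert space $H_{m-1}$. Such a process is a semi-martingale \cite{Me}.

The same argument applies to $\{k_tk_s^{-1}:t\ge s\}$ for each $s$, up to its exit time $\tau_s$ from $V$. For a partition $\{s_j\}$ let $T$ be the least $\tau_{s_j}$ which is smaller than $s_{j+1}$, or $r$ if there is none. Then $J(k_{\cdot\wedge T})$ is a semi-martingale in $H_{m-1}$, and the probability that $T<r$ tends to zero with the mesh. As $m$ is arbitrary, $k$ is a semi-martingale.

Finally, $\psi1_U$ is bounded in $H_m$ and changes sign under inversion. So the partial sums of $\psi(S_i)1_U(S_i)$ are martingales with uniformly bounded increments. By (S3) they converge to $\Lambda(k)$ uniformly in probability. Let $\rho$ be the first time that $\|\Lambda(k)\|_m$ reaches a given level $\lambda$. Stop the sums at the first partition time which is at least $\rho$, or earlier if their norm exceeds $\lambda+1$. This gives uniformly bounded martingales converging to $\Lambda(k)_{\cdot\wedge\rho}$. Hence $\Lambda(k)$ is a local martingale.\eop

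{\bf C. The centre.} A process $\gamma$ in $G$ has \emph{independent increments} if, for $s<t$, the increment $\gamma_{s,t}=\gamma_t\gamma_s^{-1}$ is independent of $\{\gamma_u:u\le s\}$. Write $C_{id}(l,r;G)$ for the space of continuous paths in $G$ starting at $\id$.

\begin{theorem}\label{centre}
Let $\gamma$ be a continuous process in $G$ with independent increments. There is a unique non-random $c\in C_{id}(l,r;G)$ such that $g=c^{-1}\gamma$ is a martingale. The process $\Lambda(g)$ is centred Gaussian with independent increments, and $c$ is a Borel function of the law of $\gamma$.
\end{theorem}

We call $c$ the \emph{centre} of $\gamma$. It can be any continuous path.

\medskip
\pf For uniqueness suppose $cg=c'g'$. Then $q=c'^{-1}c=g'g^{-1}$ is a non-random semi-martingale, so $\Lambda(q)$ has finite variation. By (\ref{product}),
$$d\Lambda(g')=d\Lambda(q)+\Ad(q)\,d\Lambda(g).$$
So $\Lambda(q)$ is also a local martingale. It therefore vanishes, and $q=\id$.

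For existence take independent copies $\gamma^1,\gamma^2,\gamma^3$ of $\gamma$, with their joint filtration $\{\F_t\}$. For $i\ne j$ put $k^{ij}=(\gamma^i)^{-1}\gamma^j$. Then
$$k^{ij}_t(k^{ij}_s)^{-1}=(\gamma^i_s)^{-1}\kappa_{s,t}\,\gamma^i_s,\qquad\hbox{where }\kappa_{s,t}=(\gamma^i_{s,t})^{-1}\gamma^j_{s,t}.$$
The variable $\kappa_{s,t}$ is independent of $\F_s$, and exchanging $i$ and $j$ inverts it. By Lemma \ref{symmetric}, $k^{ij}$ is a martingale. Define the local martingale
$$Z^{ij}=\int\Ad(\gamma^i)\,d\Lambda(k^{ij}).$$
Then
$$Z^{ij}_t-Z^{ij}_s=\int_s^t\Ad(\gamma^i_{s,u})\,d\Lambda(\kappa_{s,\cdot})_u,$$
and by (S3) this is a function of the increments of $\gamma^i$ and $\gamma^j$ over $[s,t]$. So $Z^{ij}$ is continuous with independent increments. By L\'evy's theorem it is Gaussian, and by Fernique's theorem its supremum norm in each $H_m$ is integrable. In particular it is centred.

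Apply (\ref{product}) to $k^{13}=k^{12}k^{23}$. The covariation term must vanish, since all the other terms are local martingales. After applying $\Ad(\gamma^1)$ we obtain
\begin{equation}\label{cocycle}
Z^{13}=Z^{12}+Z^{23}.
\end{equation}
For $i=1,2$ let $N^i=-\E(Z^{i3}\mid\gamma^i)$, the expectation being taken in the spaces $C([l,r];H_m)$. This is a continuous centred process in $\g$, and $N^i_t-N^i_s$ is a function of the increments of $\gamma^i$ over $[s,t]$. So $N^1$ and $N^2$ are independent Gaussian $\F_t$-martingales with independent increments. Conditioning (\ref{cocycle}) on $(\gamma^1,\gamma^2)$ gives $Z^{12}=N^2-N^1$, that is
$$d\Lambda(k^{12})=\Ad(\gamma^1)^{-1}(dN^2-dN^1).$$

Define a martingale $h^i$, which is a function of $\gamma^i$ alone, by
$$d\Lambda(h^i)=-\Ad(\gamma^i)^{-1}dN^i.$$
Then $\Ad(k^{12})\,d\Lambda(h^2)=-\Ad(\gamma^1)^{-1}dN^2$, and (\ref{product}) gives
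$$d\Lambda(k^{12}h^2)=-\Ad(\gamma^1)^{-1}\Big(dN^1+\tfrac12[dN^2-dN^1,dN^2]\Big)=d\Lambda(h^1).$$
Here $[dN^2,dN^2]$ vanishes by antisymmetry and $[dN^1,dN^2]$ by independence. By (S1), $k^{12}h^2=h^1$, or
$$\gamma^1h^1=\gamma^2h^2 .$$
The two sides are independent, so both are almost surely equal to a non-random path $c$. Put $g=(h^1)^{-1}=c^{-1}\gamma^1$. By (\ref{inverse}),
$$d\Lambda(g)=\Ad(c^{-1})\,dN^1,$$
which is centred Gaussian with independent increments.

It remains to check measurability. The laws $\mu$ with independent increments form a Borel set, being defined by countably many factorisation identities. By (S3), each step above consists of Borel operations, integrations against $\mu$, and limits in probability. Such limits have versions which are jointly Borel in $\mu$ and the paths: one passes to a rapidly Cauchy subsequence whose indices are Borel functions of $\mu$, as in \cite{SY78}. So $c$ is the $\mu$-almost sure value of a jointly Borel function, and is Borel in $\mu$.\eop

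\section[Lifts of Markov processes]{Lifts of Markov processes and decompositions of equivariant operators}

{\bf A. The skew product.} Let $P$ and $M$ be Polish spaces and $\pi:P\to M$ a locally trivial principal $G$-bundle. If $u$ and $u'$ lie in the same fibre, write $u^{-1}u'$ for the element $k$ with $uk=u'$. As in \cite{ELL04}, $C(l,r;P)$ is the space of continuous paths on $[l,r]$, and $y+y'$ denotes concatenation.

A \emph{Markov family} consists of Borel probability kernels $\PP_a^{l,r}$ from $P$ to $C(l,r;P)$, for $0\le l<r<\infty$, with the following properties. Under $\PP_a^{l,r}$ the path $b$ starts at $a$. For $l<s<r$ its restriction to $[l,s]$ has law $\PP_a^{l,s}$, and given this restriction the remainder has law $\PP_{b_s}^{s,r}$. No homogeneity in time is assumed. As in \cite{ELL04}, there is no explosion.

The family is \emph{equivariant} if $\PP_{ak}^{l,r}=(R_k)_*\PP_a^{l,r}$, where $R_k$ is right translation. The laws of $x=\pi(b)$ then form a Markov family on $M$. A law on $C(l,r;P)$ is \emph{basic} if under it the path is almost surely a Borel function of its projection.

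For $g\in C_{id}(l,s;G)$ and $g'\in C_{id}(s,r;G)$, let $g\times g'$ equal $g_t$ for $t\le s$ and $g'_tg_s$ for $t\ge s$. Let $*$ be the corresponding convolution of laws.

\begin{theorem}\label{main}
Let $\{\PP_a^{l,r}\}$ be any equivariant Markov family. There are probability kernels $\PP_a^{H,l,r}$ from $P$ to $C(l,r;P)$, and $\Q_y^{l,r}$ from $C(l,r;P)$ to $C_{id}(l,r;G)$, such that:
\begin{enumerate}
\item[(i)] $\{\PP_a^{H,l,r}\}$ is an equivariant Markov family of basic laws.
\item[(ii)] For $\PP_a^{H,l,r}$-almost all $y$, the measure $\Q_y^{l,r}$ is the law of a martingale in $G$ whose logarithm is centred Gaussian with independent increments. For $l<s<r$ and almost all $y=y'+y''$, split at time $s$,
$$\Q_y^{l,r}=\Q_{y'}^{l,s}*\Q_{y''}^{s,r}.$$
\item[(iii)] For every Borel set $U\subset C(l,r;P)$,
$$\PP_a^{l,r}(U)=\int\!\!\int\chi_U(y\,g)\,\Q_y^{l,r}(dg)\,\PP_a^{H,l,r}(dy).$$
\end{enumerate}
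The kernel $\Q_y^{l,r}$ is a function of $y_l$ and $\pi(y)$. If (iii) holds for some basic law in place of $\PP_a^{H,l,r}$ and some kernel of martingale laws in place of $\Q_y^{l,r}$, then that law is $\PP_a^{H,l,r}$ and that kernel is almost surely $\Q_y^{l,r}$.
\end{theorem}

\pf Consider pairs $(a,\sigma)$ with $\sigma\in C(l,r;M)$ and $\pi(a)=\sigma_l$. We first choose a continuous lift $z=z(a,\sigma)$ of $\sigma$ from $a$, Borel in $(a,\sigma)$ and equivariant in $a$. Fix countably many local sections whose domains cover $M$. Take the first dyadic partition of $[l,r]$ and list of sections, in some fixed enumeration, for which each piece of $\sigma$ lies in the domain of the corresponding section. Lift the pieces by these sections, and multiply them on the right by the constants which produce a continuous path from $a$.

Let $\K^{l,r}_{a,\sigma}$ be the conditional law of $b$ given $x=\sigma$ under $\PP_a^{l,r}$. We choose it to be jointly Borel, equivariant in $a$, and carried by lifts of $\sigma$ from $a$. To do so, disintegrate for $a$ in the image of a Borel section of $\pi$. Use the point mass at $z(a,\sigma)$ wherever the last requirement fails, and extend by equivariance.

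For $l<s<r$ and almost all $\sigma=\sigma'+\sigma''$, split at $s$,
\begin{equation}\label{concat}
\K^{l,r}_{a,\sigma}(U)=\int\!\!\int\chi_U(y'+y'')\,\K^{s,r}_{y'_s,\sigma''}(dy'')\,\K^{l,s}_{a,\sigma'}(dy').
\end{equation}
Indeed the right hand side is carried by lifts of $\sigma$. By the Markov properties of $b$ and $x$, its integral against the law of $x$ is $\PP_a^{l,r}(U)$.

Put $\gamma=z^{-1}b$, and call $(a,\sigma)$ \emph{good} if $\gamma$ has independent increments under $\K^{l,r}_{a,\sigma}$. Suppose (\ref{concat}) holds. By equivariance, given $b$ up to time $s$, the path
$$b_t\gamma_s^{-1}=z_t\gamma_{s,t},\qquad t\ge s,$$
has law $\K^{s,r}_{z_s,\sigma''}$. This law does not depend on the past of $b$. Applying this for all rational $s$, and using continuity, we see that $(a,\sigma)$ is good for almost all $\sigma$.

For a good pair define $\h^{l,r}(a,\sigma)=zc$, where $c$ is the centre of $\gamma$. For other pairs put $\h^{l,r}(a,\sigma)=z$. This map is Borel by Theorem \ref{centre}. For a good pair it has an intrinsic description:
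\begin{quote}
$(\dagger)$\quad $\h^{l,r}(a,\sigma)$ is the only continuous lift $y$ of $\sigma$ from $a$ for which $y^{-1}b$ is a martingale under $\K^{l,r}_{a,\sigma}$.
\end{quote}
Conjugation by a constant preserves martingales, so $\h^{l,r}$ is equivariant in $a$. Put
$$\tilde x=\h^{l,r}(a,x),\qquad g=\tilde x^{-1}b.$$
Let $\PP_a^{H,l,r}$ be the law of $\tilde x$, and let $\Q_y^{l,r}$ be the law of $g$ under $\K^{l,r}_{y_l,\pi(y)}$. Then $\PP^{H,l,r}_a$ is equivariant and basic, and (iii) holds. The first part of (ii) follows from Theorem \ref{centre}.

Next fix a good pair for which (\ref{concat}) holds, and work under $\K^{l,r}_{a,\sigma}$, so that $\tilde x$ is non-random. The restriction of $b$ to $[l,s]$ has law $\K^{l,s}_{a,\sigma'}$. The path
$$b_tg_s^{-1}=\tilde x_t\,(g_tg_s^{-1}),\qquad t\ge s,$$
is independent of this restriction and has law $\K^{s,r}_{\tilde x_s,\sigma''}$. Both $g|_{[l,s]}$ and $\{g_tg_s^{-1}:t\ge s\}$ are martingales with independent increments. So the pairs $(a,\sigma')$ and $(\tilde x_s,\sigma'')$ are good, and $(\dagger)$ gives
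\begin{equation}\label{flowproperty}
\h^{l,r}(a,\sigma)=\h^{l,s}(a,\sigma')+\h^{s,r}(\tilde x_s,\sigma'').
\end{equation}
The two pieces of $g$ are therefore independent, with laws $\Q^{l,s}_{y'}$ and $\Q^{s,r}_{y''}$, where $\tilde x=y'+y''$. This proves (ii). The Markov property in (i) follows from (\ref{flowproperty}) and the Markov property of $x$.

For uniqueness, let a second basic law be carried by the paths $\bar\h(\sigma)$, with $\bar\h$ a Borel lifting map. By (iii) this law projects to the law of $x$. Also by (iii), for almost all $\sigma$ the law of $\bar\h(\sigma)^{-1}b$ under $\K^{l,r}_{a,\sigma}$ is the given martingale law. By $(\dagger)$, $\bar\h(\sigma)=\h^{l,r}(a,\sigma)$, and then the two kernels agree.\eop

\noindent{\bf Notes. }\\
(1) By (\ref{flowproperty}), $\tilde x$ is adapted to the filtration of $x$. By $(\dagger)$, the lift commutes almost surely with every bundle automorphism over the identity which preserves the family.\\
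(2) Any other basic lift is $\tilde xq$, with $q$ a function of $x$. Its remainder $q^{-1}g$ is a semi-martingale given $x$ exactly when $q$ has finite variation.\\
(3) The factors in $g\times g'$ are in the opposite order to that of \cite{ELL04}. Our order corresponds to restarting the lift from $\tilde x_s$, and not from $b_s$.

\medskip
{\bf B. Smooth operators.} Now let $P$ be a smooth finite dimensional principal bundle. Let $\B$ be a smooth equivariant diffusion operator on $P$, without explosion, and $\A$ its projection to $M$. The martingale problems for $\A$ and $\B$ are well posed \cite{SV79}, so Theorem \ref{main} applies. Following \cite{ELL04}, define the symbol $\sigma^\B$ and the operator $\delta^\B$ on 1-forms by
$$2\sigma^\B(df_1,df_2)=\B(f_1f_2)-f_1\B f_2-f_2\B f_1,$$
$$\delta^\B(f_1df_2)=\sigma^\B(df_1,df_2)+f_1\B f_2 .$$
Write $A^*$ for the fundamental vector field of $A\in\g$, and let $\{A_i\}$ be a basis of $\g$. Define $\alpha(u)\in\g\otimes\g$ as the quadratic form on $\g^*$ given by
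$$\alpha(u)(\lambda,\lambda)=\min\big\{\sigma^\B_u(\phi,\phi):\phi\in T_u^*P,\ \phi(A^*)=\lambda(A)\hbox{ for all }A\in\g\big\}.$$
This is the shorted form of the symbol in the sense of \cite{AT}. Put
$$\B^V_0=\sum\alpha^{ij}A_i^*A_j^*,\qquad\B^H=\B-\B^V_0 .$$

For calculations choose any connection form $\omega$ and a closed embedding $M\subset\R^n$, so that $d\pi$ is an $\R^n$-valued form. The components of $\omega$ and $d\pi$ span $T^*P$. Let
$$\Sigma=\sigma^\B(d\pi,d\pi),\qquad\Gamma=\sigma^\B(\omega,d\pi).$$
The matrix $\Sigma$ is a function on $M$; let $\Sigma^+$ be its Moore--Penrose inverse. Positivity of $\sigma^\B$ gives
\begin{equation}\label{schur}
\Gamma=\Gamma\Sigma^+\Sigma,\qquad\alpha=\sigma^\B(\omega,\omega)-\Gamma\Sigma^+\Gamma^T\ge0 .
\end{equation}
So $\alpha$ is Borel and locally bounded, and it is smooth wherever the rank of $\sigma^\A$ is locally constant. Replacing $u$ by $uk$ multiplies $\Gamma$ and $\delta^\B\omega$ by $\Ad(k^{-1})$, and $\alpha$ by $\Ad(k^{-1})\otimes\Ad(k^{-1})$. Thus $\B^H$ is an equivariant semi-elliptic lift of $\A$. Write $\hat x$ for the local martingale part of $x$ in $\R^n$.

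\begin{theorem}\label{operators}
Let $\B$ be as above, with no condition on $\A$, and let $b=\tilde xg$ be the decomposition of Theorem \ref{main}.
\begin{enumerate}
\item[(i)] The martingale problem for $\B^H$ from $a$ has exactly one solution, namely the law of $\tilde x$.
\item[(ii)] Given $x$, the Gaussian process $\Lambda(g)$ has covariance $2\int_l^t\alpha(\tilde x_s)\,ds$ at time $t$.
\item[(iii)] If $z$ is the $\omega$-horizontal lift of $x$ from $a$, then $\tilde x=zq$, where
\begin{equation}\label{explicit}
d\Lambda(q)=\Gamma(z)\Sigma^+(x)\,d\hat x+(\delta^\B\omega)(z)\,dt .
\end{equation}
\end{enumerate}
\end{theorem}

The proof separates off the noise which $x$ does not see. For constant rank this is the `redundant noise' of \cite{ELL99}. The pseudo-inverse is used for the same purpose in filtering by Crisan and Pardoux \cite{CP}. The next lemma holds for groups of both types.

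\begin{lemma}\label{orthogonal}
Let $x$ solve the martingale problem for $\A$ from a fixed point, relative to a filtration $\{\F_t\}$. Let $g$ be an $\F_t$-martingale in $G$ such that $\Lambda(g)$ has zero covariation with $\hat x$. Then $g$ is a martingale under almost every conditional law given $x$.
\end{lemma}

\pf Let $\Phi$ be a bounded function of $x$ and $\Phi_t=\E(\Phi\mid\F_t)$. By the Markov property, $\Phi_t$ is a martingale for the filtration of $x$. Since the martingale problem has a unique solution, the theorem of Jacod and Yor \cite{JY} shows that $\Phi_t$ is a constant plus a stochastic integral against $\hat x$.

Let $L$ be $\Lambda(g)$ stopped when its $H_m$ norm reaches a given level. Then $\Phi_tL_t$ is a martingale. So for $s<t$ and $E\in\F_s$,
$$\E\big(\Phi\,1_E(L_t-L_s)\big)=\E\big(1_E(\Phi_tL_t-\Phi_sL_s)\big)=0 .$$
Take countably many $m$, levels, times, and sets $E$ generating the past of $\Lambda(g)$. It follows that $\Lambda(g)$ is a local martingale under almost every conditional law. The approximations in (S3) converge almost surely along subsequences. So under these laws $g$ is still the process with logarithm $\Lambda(g)$.\eop

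\noindent{\it Proof of Theorem \ref{operators}. } Write $b=z\gamma$ and $W=\int\omega(\circ\,db)$. Since $z$ is horizontal,
$$W=\int\gamma^{-1}\circ d\gamma=-\Lambda(\gamma^{-1}),$$
and so $d\Lambda(\gamma)=\Ad(\gamma)\,dW$ by (\ref{inverse}). The finite variation part of $W$ is $\int(\delta^\B\omega)(b)\,dt$. Define the local martingale $\beta$, starting at $0$, by
$$d\beta=dW-(\delta^\B\omega)(b)\,dt-\Gamma(b)\Sigma^+(x)\,d\hat x .$$
The vector stochastic integral exists, because $\Gamma\Sigma^+\Gamma^T$ is locally bounded by (\ref{schur}). Also by (\ref{schur}),
\begin{equation}\label{brackets}
d\langle\beta,\hat x\rangle=0,\qquad d\langle\beta,\beta\rangle=d\langle\beta,W\rangle=2\alpha(b)\,dt .
\end{equation}

Let $h$ have logarithm $-\beta$, and put $q=\gamma h$. By (\ref{product}),
$$d\Lambda(q)=\Ad(\gamma)\big(dW-d\beta-\tfrac12[dW,d\beta]\big).$$
The bracket vanishes because $\alpha$ is symmetric. The transformation rules for $\Gamma$ and $\delta^\B\omega$ then give (\ref{explicit}). Hence $bh=zq$ is a function of $x$.

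By (\ref{inverse}), $d\Lambda(h^{-1})=\Ad(h^{-1})\,d\beta$. So $h^{-1}$ is a martingale given $x$, by Lemma \ref{orthogonal}. The uniqueness in Theorem \ref{main} yields $\tilde x=bh$ and $g=h^{-1}$, which proves (iii). The quadratic variation of $\Lambda(g)$ has density
$$2\big(\Ad(g)\otimes\Ad(g)\big)\alpha(b)=2\alpha(\tilde x),$$
which proves (ii).

For smooth $\varphi$ on $P$, the form $d\varphi-\sum(A_j^*\varphi)\,\omega^j$ is a combination of the components of $d\pi$. So (\ref{brackets}) gives
$$d\langle\beta^i,\varphi(b)\rangle=2\sum_j(\alpha^{ij}A_j^*\varphi)(b)\,dt.$$
Take $f\in C_c^\infty(P)$ and write $f^k=f\circ R_k$. By It\^o's formula the drift of $f(bh)$ is
$$\big(\B f^k+\B^V_0f^k-2\B^V_0f^k\big)(b)\Big|_{k=h}=(\B^Hf)(bh).$$
The three terms come from $b$, from $h$, and from their covariation. Thus $\tilde x$ solves the martingale problem for $\B^H$.

Conversely, let $y$ be any solution from $a$. Then $\pi(y)$ has the law of $x$. The operator $\B^H$ has the same $\Sigma$, $\Gamma$ and $\delta\omega$ as $\B$, and its $\alpha$ is zero. The derivation of (\ref{explicit}) applies to $y$, now with $\beta=0$. It shows that $y=zq$, where $z$ and $q$ are the same functions of $\pi(y)$ as before. This proves (i).\eop

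\noindent{\bf Notes. }\\
(1) The law of $b$ is basic if and only if, almost surely, $\alpha(b_t)=0$ for almost all $t$.\\
(2) Suppose $\A$ is strongly cohesive, and choose $\omega$ to vanish on the horizontal spaces of the semi-connection of \cite{ELL04}. Then $\Gamma=0$, our $\alpha$ is theirs, and $z$ is their horizontal lift. Equation (\ref{explicit}) becomes the ordinary differential equation $\dot q\,q^{-1}=(\delta^\B\omega)(z)$, and their decomposition is $b=z\,(qg)$.\\
(3) Discontinuous coefficients cannot be avoided. On $\R\times\R$, with $G=\R$ acting on the second coordinate, take $\B=\frac12(x\partial_x+\partial_y)^2$. Then $\alpha=\frac12 1_{\{x=0\}}$. If a vertical diffusion operator can be subtracted from $\B$ without losing semi-ellipticity, its symbol is at most $\alpha$, and so vanishes if it is continuous. Yet from $x=0$ the process is a Brownian motion in the fibre over a constant path.

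\section{Stochastic flows and counterexamples}\label{examples}

{\bf A. Stochastic flows.} Let $M$ be closed and connected, and let $\D$ be its group of smooth diffeomorphisms. Evaluation at a point $x_0$ makes $\D$ a principal bundle over $M$. Its group is the stabiliser $\D_{x_0}$, which is of type (b).

Let $\xi$ be any continuous process in $\D$ with independent increments. The laws of $\{\xi_t\xi_l^{-1}a:l\le t\le r\}$ form an equivariant Markov family. So Theorem \ref{main} gives a unique decomposition
$$\xi_t=\theta_t\,g_t,$$
in which $\theta$ is determined by $x_t=\xi_t(x_0)$ and, given $x$, the process $g$ is a martingale in $\D_{x_0}$. No moment condition or regularity in time is required. The homomorphism $k\mapsto T_{x_0}k$ takes martingales to martingales. Hence for a frame $u$ at $x_0$, the lift belonging to the derivative flow $T_{x_0}\xi_t\circ u$ is $T_{x_0}\theta_t\circ u$.

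Now let $\xi$ be the flow of
$$dx_t=X(x_t)\circ dB_t+A(x_t)\,dt,$$
where $B$ is a Brownian motion on $\R^p$ and $X=(X^1,\dots,X^p)$ and $A$ are arbitrary smooth vector fields. Let $K(x)$ be the orthogonal projection onto $\ker X(x)$; it is Borel but may be discontinuous. Define the It\^o integrals
$$\beta_t=\int_0^tK(x_s)\,dB_s,\qquad\tilde B_t=B_t-\beta_t .$$
The following is the counterpart of \cite[Proposition 3.2]{ELL04} without cohesiveness.

\begin{proposition}\label{flows}
The process $\theta$ is the flow of
$$dy_t=X(y_t)\circ d\tilde B_t+A(y_t)\,dt,$$
and $d\Lambda(g)=\Ad(\theta^{-1})X\,d\beta$.
\end{proposition}

\pf Define $h$ by $d\Lambda(h)=-\Ad(\xi^{-1})X\,d\beta$. Since $X(x_t)K(x_t)=0$, this logarithm vanishes at $x_0$, so $h$ takes values in $\D_{x_0}$. By (\ref{product}) and the symmetry of $K$,
$$d\Lambda(\xi h)=X\,dB+A\,dt-X\,d\beta-\tfrac12\sum K_{ij}(x_t)[X^i,X^j]\,dt=X\,d\tilde B+A\,dt .$$
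Now $d\hat x=X(x)\,dB$, and so $d\tilde B=X(x)^+d\hat x$. Thus $\xi h$ is a function of $x$.

By (\ref{inverse}), $d\Lambda(h^{-1})=\Ad(\xi h)^{-1}X\,d\beta$, and $\langle\beta,\hat x\rangle=0$. Lemma \ref{orthogonal} and the uniqueness in Theorem \ref{main} give $\theta=\xi h$ and $g=h^{-1}$.\eop

{\bf B. The remaining hypotheses.} If jumps are allowed there is in general no canonical lift. Let $x$ be a Markov chain on $\{0,1\}$, let $P=\{0,1\}\times S^1$, and redraw the second coordinate uniformly at each jump. Rotating the fibre over $1$ preserves the laws and fixes every starting point over $0$. It moves every lift of a path which visits $1$. So no lift can commute with the automorphisms of the process.

The group cannot be dispensed with either. The theory in \cite{ELL10} treats any smooth diffusion operator lying over a cohesive one, and one may ask whether cohesiveness can be removed there too. Theorem \ref{main} expresses $b$, given $x$, as an adapted function of a process with independent increments. In particular the conditioned process obeys the zero-one law at its initial time. Without equivariance even this fails. The example uses a loss of information of the kind found by Tsirelson and by Stroock and Yor \cite{StY}.

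\begin{proposition}\label{counter}
There is a stochastic differential equation on $\R^9$ with smooth coefficients, whose generator lies over a smooth diffusion operator on $\R^5$ under a linear projection, with the following property. For the solution $b$ from $0$, and a set of projected paths of positive probability, the germ $\sigma$-algebra $\bigcap_{\epsilon>0}\sigma(b_t:t\le\epsilon)$ is non-trivial under the conditional law of $b$ given its projection.
\end{proposition}

\pf Use coordinates $(s,w,y)\in\R\times{\mathbb H}\times{\mathbb H}$, where ${\mathbb H}$ denotes the quaternions, and project to $x=(s,w)$. Let $e(s)=\exp(-1/s)$ for $s>0$, and $e(s)=0$ otherwise. Let $\vartheta$ be a smooth function equal to $0$ on $[0,\frac12]$ and to $\pi/2$ on $[1,\infty)$. With independent Brownian motions $B$ and $B'$ in ${\mathbb H}$, consider the It\^o equation
$$ds=dt,\qquad dy=dB,\qquad dw=e(s)\,dW,$$
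$$dW=\sin\vartheta(|y|/s)\,\frac{\bar y}{|y|}\,dB+\cos\vartheta(|y|/s)\,dB' .$$
For $0<s<1$ each derivative of the coefficients of $dw$ is $O(s^{-j}e(s))$ for some $j$. So the coefficients, extended by zero to $s\le0$, are smooth. Multiplication by a unit quaternion is orthogonal, so $W$ is a Brownian motion and the generator lies over $\partial_s+\frac12e(s)^2\Delta_w$. The increments of $W$ are functions of $x$.

By time inversion and transience in four dimensions, $|y_t|/t\to\infty$ as $t\to0$. So for some $T>0$ the event
$$E=\{|y_t|>t\hbox{ for }0<t\le T\}$$
has positive probability. While $|y_t|>t>0$ we have
$$dy=\frac{y}{|y|}\,dW,$$
an equation whose coefficients are smooth away from $0$. By pathwise uniqueness, from any time $\epsilon>0$ until $|y_t|\le t$ first occurs, $y$ is a function of $y_\epsilon$ and $x$. Hence for every $\epsilon>0$ the variable $Y=y_T1_E$ is almost surely a function of $x$ and $y|_{[0,\epsilon]}$. Under almost every conditional law given $x$, it is therefore almost surely equal to a germ measurable variable.

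Replacing $B$ by $-B$ leaves $W$, $x$ and $E$ unchanged and replaces $Y$ by $-Y$. So the conditional law of $Y$ given $x$ is symmetric. Since $Y\neq0$ on $E$, this law is not a point mass whenever $E$ has positive conditional probability.\eop

\end{document}
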